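\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\bo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Ext}{Ext}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{Nearly optimal lists with short programs\\ in probabilistic polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $x$ be a string of length $n$ and $C(x)$ its Kolmogorov complexity.
For every $\eps>0$ we compute from $x$, in probabilistic polynomial time,
a list of $O(n^{1+\eps})$ strings that contains a program for $x$ of length
$C(x)+O(\log n)$. The exponent is optimal up to $\eps$ even if the running time
is not restricted. We also compute, in deterministic polynomial time,
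a list of $O(n^{3-\sigma})$ strings, for a constant $\sigma>0$, that contains a program
of length $C(x)+O(1)$. The previous bound for such lists was $O(n^{6+\eps})$.
\end{abstract}

\section{Results}

A \emph{machine} is a computable partial function $U$ from binary strings to binary
strings. If $U(p)=x$, then $p$ is a \emph{program} for $x$, and $C_U(x)$ is the length of a
shortest such program. The difference $|p|-C_U(x)$ is the \emph{overhead} of $p$.
A machine $U$ is \emph{standard} if every machine $V$ has a translator to $U$, that is,
a total function $t$ with $U(t(p))=V(p)$ and $|t(p)|\le|p|+O(1)$.
As in the polynomial-time results of~\cite{bmvz}, translators must be
computable in polynomial time. We fix a standard machine and omit the subscript $U$.
Conditional complexity is denoted by $C(x|s)$, logarithms are binary, and
$n$ stands for $|x|$.

When can we find a short list that contains a program with small overhead?
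Vereshchagin~\cite{v} proved that a total algorithm which is given only
\emph{some program} for a string or a function needs lists of exponential size.
The situation is different if the algorithm is given the string $x$ itself. Without a time bound,
the optimal sizes are known.
\begin{itemize}
\item Bauwens, Makhlin, Vereshchagin and Zimand~\cite{bmvz} computed lists of size $n^2$ with
overhead $O(1)$. They also proved that deterministic lists with overhead $c$ must have size
$\Omega(n^2/c^2)$.
\item Bauwens and Zimand~\cite{bz} showed that a probabilistic algorithm can
achieve size $n$ with overhead $O(\log n)$, and that size $\Omega(n/\log n)$ is necessary
for this overhead.
\end{itemize}
Both algorithms search exhaustively for graphs of exponential size. Much less was known
in polynomial time. Lists of polynomial size were obtained in~\cite{bmvz} with
overhead $O(\log n)$ and by Teutsch~\cite{t} with overhead $O(1)$.
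Zimand~\cite{z} reduced the size to $O(n^{6+\eps})$.
The probabilistic lists of size $n$ can be computed in polynomial time, but then the
overhead grows to $O(\log^2n)$~\cite{bz}.

Can a polynomial-time algorithm come close to the optimal size while keeping the
overhead logarithmic? Our first theorem says that it can.

\begin{theorem}\label{th1}
For every $\eps>0$ there is a probabilistic polynomial-time algorithm that on input $x$
uses $O(\log n)$ random bits and prints $O(n^{1+\eps})$ strings. With probability
$1-o(1)$ one of them is a program for $x$ of length at most $C(x)+O(\log n)$.
\end{theorem}

The hidden constants depend on $\eps$. For $\eps<1$ these lists are shorter than
all deterministically computable lists with the same overhead.
For deterministic algorithms we reduce the exponent of~\cite{z} by more than half.

\begin{theorem}\label{th2}
There are a constant $\sigma>0$ and a deterministic polynomial-time algorithm that
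on input $x$ prints $O(n^{3-\sigma})$ strings, one of which is a program for $x$ of length
at most $C(x)+O(1)$.
\end{theorem}

\begin{remark}
We do not reach the exact bounds known for unrestricted time.
The constant $\sigma$ is small, and the question whether deterministic lists of
quadratic size can be computed in polynomial time is not settled here.
Nor do we remove $\eps$ from Theorem~\ref{th1}.
\end{remark}

Both theorems rest on the following one. It says that a string of known complexity can be
compressed with logarithmic accuracy, with a success probability
that is an arbitrarily small negative power of $n$. The algorithm does not see the condition $s$.

\begin{theorem}\label{th3}
For every $\eps>0$ there are a constant $c$ and a probabilistic polynomial-time
algorithm $H$ that uses at most $c\log n$ random bits and has the following property.
Let $x$ have length $n\ge2$, let $s$ be any string and let $k=C(x|s)$.
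Then with probability at least $n^{-\eps}/c$ the string $v=H(x,k)$ satisfies
$$
|v|\le k+c\log n\quad\text{and}\quad C(x|s,v)\le c\log n .
$$
\end{theorem}

The usual way to such a statement is through extractors that have a logarithmic seed
and lose only $O(\log n)$ bits of entropy. The lack of explicit extractors of this kind is
the reason for the overhead $O(\log^2n)$ in~\cite{bz}. We do not construct them.
Instead, we shorten $x$ in $O(\log n/\log T)$ steps, where $T$ is a large constant, and spend only
a constant number of random bits on each step. Such a cheap step may lose information
about $x$. In that case we use the lost information as a source of random bits for
steps that lose almost nothing. The algorithm cannot tell which case has occurred and has to guess.
But the number of guesses per step does not depend on $T$, so all guesses are correct with
probability $n^{-O(1/\log T)}$.

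Theorem~\ref{th2} is obtained from Theorem~\ref{th3} through the following disperser.

\begin{theorem}\label{th4}
There are $\sigma>0$ and a polynomial-time algorithm that, for all large enough $n$,
maps $x\in\bo^n$ and $0\le k\le n$ to a set $\Phi_k(x)$ of at most $n^{2-\sigma}$ strings of length
$k+\lfloor(\log n)/3\rfloor$. For every $S\subseteq\bo^n$ with $\#S\ge2^k$ the sets $\Phi_k(x)$,
$x\in S$, cover at least half of all strings of that length.
\end{theorem}

Several ingredients of the proofs are borrowed. Lemma~\ref{l1} combines Zuckerman's
incidence condenser~\cite{zuc} with the linear merger of Lu, Reingold, Vadhan and
Wigderson~\cite{lrvw} and Raz~\cite{raz}. Lemma~\ref{l4} follows the zig-zag constructions
of~\cite{rvw,crvw}, and Lemma~\ref{l5} uses Muchnik's argument~\cite{m}.
A case distinction between ``entropy is left'' and ``the source is condensed'' appears in the work of
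Reingold, Shaltiel and Wigderson~\cite{rsw}. Guessing where to cut a string, as
in the proof of Theorem~\ref{th4}, is familiar from Ta-Shma's dispersers~\cite{ts}. The passage from
dispersers to lists by on-line matching comes from~\cite{mrs,bmvz}.

\section{The proofs}

We use five known facts. All maps in them are computable in polynomial time.
\begin{itemize}
\item[(F1)] \emph{Incidences.} Let $q=2^\ell$ with $\ell$ prime. At most $M$ points and at most $M$
lines in $\F_q^2$ have at most $M^2/q+M\sqrt q$ incidences~\cite{vinh}. If $M\le q^{1.9}$, they have
$O(M^{3/2-\alpha})$ incidences, where $\alpha>0$ is an absolute constant
(\cite{bkt}; for this form see~\cite{zuc}).
\item[(F2)] \emph{Margulis expanders} (see~\cite{hlw}). For even $N$ there are eight permutations of
$\bo^N$, closed under inversion, such that all nontrivial eigenvalues of the corresponding random walk
have absolute value at most $0.9$.
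\item[(F3)] \emph{Lossless expanders}~\cite{guv}. For all $N,m,h$ and $q=2^\ell$ there is a map
$\Gamma:\bo^N\times\F_q\to\F_q^{m+1}$, whose first coordinate is its second argument, such that
$\#\Gamma(A\times\F_q)\ge(q-Nhm)\#A$ whenever $\#A\le h^m$. The running time is polynomial in
$N,m,\log h,\ell$.
\item[(F4)] \emph{Extractors}~\cite{guv}. For all $2\le\kappa\le N$ and $t\ge1$ there is a strong
extractor $\Ext$ for $N$-bit sources of min-entropy $\kappa$ with error $2^{-t}$, output length
$\kappa-2t-O(1)$ and seed length $\log N+O((t+\log\kappa)\log\kappa)$. That is, the pair (seed, output) is
$2^{-t}$-close to uniform. If $\kappa$ is too small or negative, we let the output be empty.
\item[(F5)] \emph{Extractors for high min-entropy}~\cite{rvw}. For $2\le\Delta<N$ there is an
extractor for $N$-bit sources of min-entropy $N-\Delta$ with error $1/4$, output length at least
$N-\Delta-O(1)$ and seed length $O(\log^3\Delta)$.
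\end{itemize}

In the next five lemmas $n$ is large enough, all strings other than the condition $s$ have length at most
$n^3$, and so do the integer parameters. The condition $s$ is arbitrary and is not given to the
procedures. We use symmetry of information, with accuracy $O(\log n)$, without mention.
The \emph{deficiency} of $u$ is $\df(u|s)=|u|-C(u|s)$. A set is called \emph{enumerable given $s$}
if it can be enumerated from $s$ and $O(\log n)$ further bits. If such a set has density at most $2^{-d}$
among the strings of some length, then all its elements have $\df(u|s)\ge d-O(\log n)$.
A \emph{cheap procedure} is a polynomial-time algorithm that uses $O(1)$ random bits.
The numbers $\beta,\delta,\eta$ are rational constants in $(0,1)$.

\begin{lemma}\label{l1}
For all $A\ge1$ and $\beta$ there is $\gamma\in(0,\beta)$ such that for every $\eta$ some cheap procedure
does the following. It maps a string $w$ of length $L$ to a string $v$ whose length depends only on $L$
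and is $(1+o(1))\gamma L$. If $C(w|s)=rL\ge\log^2n$, then with probability at least $1-\eta$
$$C(v|s)\ge|v|\cdot\min\{Ar,1-\beta\}.$$
\end{lemma}

\begin{proof}
Call $C(w|s)/|w|$ the rate of $w$. Pad $w$ to length $3\ell=(1+o(1))L$ with $\ell$ prime, and
view it as a triple $(a,b,c)$ over $\F_{2^\ell}$. The line with coefficients $(a,b)$ and the point
$(c,ac+b)$ are incident and together determine $w$. Let $\mu$ be the larger of their complexities given $s$.
The lines and the points of complexity at most $\mu$ form enumerable sets of size less than $2^{\mu+1}$.
By (F1),
$$
C(w|s)\le\max\{(3/2-\alpha)\mu,\ 2\mu-\ell\}+O(\log n).
$$
So the line or the point, as a string of length $2\ell$, has rate at least
$\min\{(1+\alpha/2)r,\ r+(1-r)/4-o(1)\}$. This is at least $\min\{(1+\alpha')r,1-\beta/4\}$ for
$\alpha'=\min\{\alpha/2,\beta/20\}$. Apply the same transformation to both strings, and so on,
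$j$ times in all. For a suitable constant $j$, one of the $2^j$ resulting strings, say $w^*$, has
rate at least $\min\{2Ar,1-\beta/4\}$.

Cut each of these strings into $t=\lceil2/\beta\rceil$ pieces and view the pieces, after padding, as
vectors over a fixed field of characteristic 2 and size at least $1/\eta$. Let $v$ be a random linear combination of all
$2^jt$ pieces. Thus $\gamma=(2/3)^j/t$. Fix all coefficients except the vector $\lambda$ of
coefficients of the pieces of $w^*$. The values of $v$ for any $t+1$ affinely independent vectors $\lambda$
determine $w^*$. Hence, for a large constant $c$, the vectors $\lambda$ with
$C(v|s)<C(w^*|s)/(t+1)-c\log n$ lie in an affine hyperplane, which has probability at most $\eta$.
For all other $\lambda$ the rate of $v$ is at least $t/(t+1)-o(1)$ times that of $w^*$.
\end{proof}

The next two lemmas are obtained by concatenating a constant number of independent outputs of
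this procedure. As $\gamma$ does not depend on $\eta$, we can make all the runs succeed with any
given constant probability less than~1.

\begin{lemma}\label{l2}
For all $\delta,\eta$ some cheap procedure maps a string $w$ of length $L\ge\log^3n$ and an integer
$0\le\kappa\le L$ to a string $u$ with $\kappa-\delta L\le|u|\le\kappa$. If $C(w|s)\ge\kappa$, then
$\df(u|s)\le\delta L$ with probability at least $1-\eta$.
\end{lemma}

\begin{proof}
Use Lemma~\ref{l1} with $A=3/\delta$ and $\beta=\delta/3$. Concatenate as many outputs as fit in
$\kappa-\delta L/2$ bits (none if this number is negative). Given $s$ and the earlier outputs, $w$ always has complexity at least
$\delta L/3$. So every output has rate at least $1-\beta$ given $s$ and the earlier ones, and
$\df(u|s)\le\beta L+O(\log n)$.
\end{proof}

\begin{lemma}\label{l3}
For every integer $T\ge2$ there are a rational $\rho\in(0,1)$ and a cheap procedure that maps a string $w$ of length
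$L\ge\log^3n$ to a string $v$ of length at most $L/T$. If $C(w|s)\le\rho L$, then with probability at least $1/2$
$$C(w|s,v)\le\max\{C(w|s)/T,\ 2\log^2n\}.$$
\end{lemma}

\begin{proof}
Use Lemma~\ref{l1} with $A=\lceil8T\ln T\rceil$ and $\beta=1/(4T)$, and let $\rho=1/(3A)$. Concatenate
$\lfloor1/(2\gamma T)\rfloor\ge1/(4\gamma T)$ outputs. Let $h$ be the complexity of $w$ given $s$ and
the outputs produced so far. As long as $h\ge\log^2n$, the next output has complexity at least
$(1-o(1))\gamma Ah$ under the same condition. It is computable from $w$ and $O(1)$ bits, so
$h$ is multiplied by at most $1-\gamma A/2$. Either $h$ drops below $\log^2n$ at some point,
or in total it is multiplied by at most $e^{-A/(8T)}\le1/T$.
\end{proof}

In the next lemma the error is proportional to the deficiency of the input rather than to its length.

\begin{lemma}\label{l4}
For every $\delta$ there is a cheap procedure with the following property. Its input is a string $m$ and integers
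$\kappa\ge0$, $\Delta\ge\log^4n$ with $\kappa\le|m|\le\kappa+\Delta$. Its output is a pair $p,w$ with
$|p|\le\kappa$, $|w|\le100\Delta$ and $C(m|p,w)=O(\log n)$. If $C(m|s)\ge\kappa$, then
$C(p|s)\ge\kappa-\delta\Delta$ with probability at least $1/2$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{l2} with parameters $\delta'=\delta/700$ and $\eta=1/4$.
Assume first that $|m|\le100\Delta$, and let $w=m$. If $\kappa\le\delta\Delta$, let $p$ be empty.
Otherwise let $p$ be the output of Lemma~\ref{l2} on $m,\kappa$.

Now assume that $|m|>100\Delta$. Write $m=aw$, where $|w|$ is $100\Delta$ or $100\Delta-1$ and $|a|$ is
even. Both $\df(a|s)$ and $\df(w|s,a)$ are at most $\Delta+O(\log n)$.
Apply Lemma~\ref{l2} to $w$ and $\lfloor|w|/2\rfloor$. This gives a string $z$ with $|z|\ge21\Delta$ and, with
probability at least $3/4$, $\df(z|s,a)\le\delta'|w|$. Use the first $21\Delta$ bits of $z$ to make $7\Delta$ steps
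from $a$ in the graph (F2), and call the endpoint $a'$. The walk can be reversed, so $a'$, $w$ and
$O(\log n)$ bits determine $m$.

Let $d=\lceil2\delta'|w|\rceil\le\Delta/2$. We claim that $\df(a'|s)\le d$.
The set $B$ of vertices of deficiency greater than $d$ is enumerable given $s$ and has density less than
$2^{-d}$. The nontrivial eigenvalues of the $7\Delta$-step walk are at most $2^{-\Delta}$ in absolute value.
By Chebyshev's inequality, the vertices from which this walk ends in $B$ with probability greater than
$2^{1-d}$ have density at most $2^{-2\Delta}2^d\le2^{-3\Delta/2}$. They form an enumerable set, so $a$
is not one of them. Therefore the strings of length $|z|$ that lead from $a$ to $B$ have density at most $2^{1-d}$.
They are enumerable given $s,a$. As $\df(z|s,a)\le d/2$, the string $z$ is not one of them, which proves the claim.

We have $C(w|s,a')\ge\kappa-|a|-O(\log n)$. Apply Lemma~\ref{l2} to $w$ and $\kappa-|a|-d$, call the output
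$u$, and let $p=a'u$. With probability at least $3/4$ this gives
$C(p|s)\ge\kappa-2d-2\delta'|w|-O(\log n)\ge\kappa-\delta\Delta$.
\end{proof}

The last tool is a hash function that loses almost nothing, even when its seed is only approximately random.

\begin{lemma}\label{l5}
There are a constant $c_0$ and a polynomial-time function $G$ with
$|G(u,\kappa,z)|\le2\kappa+2|z|+2$ and the following property. If $C(u|s)\le\kappa$, $|z|\ge c_0\log n$ and
$\df(z|s,u)\le|z|/10$, then $C(u|s,G(u,\kappa,z))=O(\log n)$.
\end{lemma}

\begin{proof}
Let $G(u,\kappa,z)=\Gamma(u,z)$ be the map (F3) with $\ell=|z|$, $h=2^{\lceil\ell/2\rceil}$ and
$m=\lceil2(\kappa+1)/\ell\rceil$. For large $c_0$ we have $|u|hm/q\le2^{-\ell/3}$.
Let $A$ consist of the strings $u'$ of length $|u|$ with $C(u'|s)\le C(u|s)$. Call a seed $y$
\emph{bad} for $u'\in A$ if $\Gamma(u',y)=\Gamma(u'',y)$ for another $u''\in A$. By (F3), the fraction of
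bad pairs $(u',y)$ is at most $2^{1-\ell/3}$. So at most $2^{1-\ell/6}\#A$ elements of $A$ have more than a
$2^{-\ell/6}$ fraction of bad seeds. These elements are enumerable given $s$, so their complexity is at most
$C(u|s)-\ell/6+O(\log n)$. For large $c_0$ this excludes $u$.
The seeds that are bad for $u$ are enumerable given $s,u$ and hence have deficiency at least
$\ell/6-O(\log n)>\ell/10$. Thus $z$ is not bad, and we can find $u$ by enumerating $A$.
\end{proof}

We come to the main lemma. It finds a string that contains nearly all the information in $x$,
and yet is guaranteed to miss some.

\begin{lemma}\label{main}
For every $\eps>0$ there is a polynomial-time algorithm that uses $O(\log n)$ random bits and has
the following property for all large enough $n$. Let $|x|=n$ and $k=C(x|s)>\sqrt n$. On input $x,k$,
with probability at least $n^{-\eps}$, it prints a string $p$ with $|p|\le n^3$ and
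$$n^{1/4}\le C(x|s,p)\le\sqrt n.$$
\end{lemma}

\begin{proof}
In this proof all complexities are conditional on $s$, which we omit.
Let $T\ge200$ be an integer constant, take $\rho$ from Lemma~\ref{l3}, and use Lemma~\ref{l4} with
$\delta=\rho/(5T^3)$.

The algorithm asks yes-no questions about complexities and answers each of them by tossing a coin.
A question or a call of a cheap procedure is an \emph{action}. We abort the run if it needs more than
$c_1\log_Tn$ actions, where $c_1$ is an absolute constant chosen below. We also abort if a string gets longer than $n^3$
or a procedure gets an illegal input. So the algorithm uses $O(\log n)$ random bits, and every
string it produces has complexity $O(\log n)$ given $x$.

\textbf{The algorithm.} Let $m=x$ and $\Delta=n$. Repeat the following cycle.
\begin{enumerate}
\item Apply Lemma~\ref{l4} to $m$, $\max\{0,k-\lceil\delta\Delta\rceil\}$ and $2\Delta$ to get $p,w$.
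If $C(x|p)\le\sqrt n$, print $p$ and halt.
\item While $C(w|p)\le\rho|w|$, apply Lemma~\ref{l3} to $w$ to get $v$, and do one of two things.
\begin{enumerate}
\item If $C(w|p,v)<2n^{1/4}$, replace $w$ by $v$.
\item Otherwise replace $p$ by $pv$. If now $C(x|p)\le\sqrt n$, print $p$ and halt.
\end{enumerate}
\item Let $L=|w|$ and $J=\lfloor\log_T(\Delta/L)\rfloor$. Apply Lemma~\ref{l2}, with $\rho/100$ in place of $\delta$
and with $\eta=1/2$, to $w$ and $\lfloor\rho L\rfloor$. Cut its output $z$ into $4J$ blocks
$z_1,\dots,z_{4J}$ of length $\lfloor|z|/(4J)\rfloor$. Select the first $2J$ blocks with
$\df(z_i|p,z_1,\dots,z_{i-1})\le|z_i|/20$.
\item For $D=T^{2J+1}L,\ T^{2J}L,\dots,T^2L$ do the following. Apply Lemma~\ref{l4} to
$p$, $\max\{0,k-2L\}$ and $2D$, and let $p'$ be its first output. Take the next selected block $z_i$
and replace $p$ by the concatenation of $p'$ and $G(p,\lceil3L+2\delta D\rceil,z_i)$.
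\item Let $m=pw$ and $\Delta=T^2L$.
\end{enumerate}
\textbf{End of the algorithm.}

Call a run \emph{lucky} if all answers are correct and every call of a cheap procedure achieves the
conclusion of its lemma. In steps 2 and~3 the condition in the lemma includes the current $p$.
We will show that in a lucky run the hypotheses of all the lemmas hold,
the run is not aborted, and the output is as required. Then each action goes right with
probability at least $1/2$, given that the earlier ones did. So the run is lucky with probability at least
$n^{-c_1/\log T}$, which is at least $n^{-\eps}$ for large $T$.

The following invariants hold in a lucky run. At the start of a cycle,
$$|m|\le k+\Delta,\qquad\sqrt n\le\Delta\le n,\qquad C(x|m)\le n^{1/3},$$
and inside a cycle $C(x|p,w)\le n^{1/3}$. To maintain the two bounds $n^{1/3}$ it is enough that
each of the $O(\log n)$ replacements increases the complexity in question by $O(n^{1/4})$. This is clear
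for steps 1, 2 and~5, and we will check it for step~4.

\emph{Step 1.} Lemma~\ref{l4} applies because $C(m)\ge k-n^{1/3}-O(\log n)$.
The lower bound on $C(p)$ gives $C(w|p)\le4\delta\Delta$. The upper bound on $|p|$ gives
$C(x|p)\ge\min\{k,\delta\Delta\}-O(\log n)\ge n^{1/4}$. So an output printed here is correct.

\emph{Step 2.} After (b) we have $C(x|p)\ge C(w|p)-O(\log n)\ge n^{1/4}$, so an output printed here is
correct too. As long as the algorithm has not halted, $C(x|p)>\sqrt n$. Hence $C(w|p)\ge\sqrt n/2$
and $|w|\ge\sqrt n/3$.

Each iteration (a) divides $|w|$ by at least $T$ and increases $C(w|p)$ by at most $O(\log n)$.
Each iteration (b) keeps $w$ and divides $C(w|p)$ by at least $T/2$.
Thus the loop makes $O(\log_Tn)$ iterations. Assume that it ends without halting, after $i_a$
iterations (a) and $i_b$ iterations (b). Then
$$
L\le200\Delta/T^{i_a}\quad\text{and}\quad
\rho L<C(w|p)\le5\delta\Delta(2/T)^{i_b}=\rho\Delta T^{-3}(2/T)^{i_b}.
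$$
It follows that $J\ge3$, $i_a\le J+2$ and $i_b\le2J$. Each iteration (b) has added at most
$200\Delta/T\le\Delta$ bits to $p$. Therefore
\begin{equation}\label{len}
|p|\le k+2J\Delta\le k+T^{2J+1}L .
\end{equation}

\emph{Step 3.} We have $|z|\ge\rho L/2$ and $\df(z|p)\le\rho L/100\le|z|/50$.
The numbers $\df(z_i|p,z_1,\dots,z_{i-1})$ are at least $-O(1)$, and their sum is at most
$|z|/50+O(\log^2n)$. So fewer than half of them exceed $|z_i|/20$, and $2J$ blocks can be selected.

\emph{Step 4.} We show that $|p|\le k+D$ at the start of each of the $2J$ rounds. For the first round this
is~\eqref{len}. Since $C(x|p,w)\le n^{1/3}$ and $|w|=L$, both $C(p)$ and $|p|$ are at least $k-2L$.
So Lemma~\ref{l4} applies and gives
$$C(p|p')\le k-C(p')+O(\log n)\le3L+2\delta D.$$
The strings $p,p'$ can be computed from the string $p$ of step~3, the blocks before $z_i$ and
$O(\log n)$ bits. Hence $\df(z_i|p',p)\le|z_i|/10$. By Lemma~\ref{l5} with condition $p'$, the old $p$
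has complexity $O(\log n)$ given the new one. The length of the new one is at most
$k+9L+4\delta D\le k+D/T$, because $D\ge T^2L$.

\emph{Step 5.} Now $|m|\le k+TL+L\le k+T^2L$. The new value of $\Delta$ is at least $\sqrt n$ and is smaller than
the old one by a factor of at least $T^{J-2}\ge T^{J/3}$. Thus the invariants are restored.

Finally, the values of $J$ in all completed cycles sum to at most $3\log_Tn$.
A completed cycle has $O(J)$ actions, and the last cycle has $O(\log_Tn)$ actions.
The constants in these two bounds do not depend on $T$, and they determine $c_1$.
All strings have length $O(n^2)$. So a lucky run halts without being aborted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
We need the following consequence of (F4), for a large enough constant $c_2$.
\emph{If $C(a|s)\ge\kappa+c_2\log n$, then the seeds $y$ with $\df(\Ext(a,y)|s)>t$ have density at most
$2^{1-t}$.} Indeed, the outputs of deficiency greater than $t$ have density less than $2^{-t}$.
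By the extractor property, fewer than $2^\kappa$ strings violate the conclusion, and those strings are enumerable given $s$.
Note also that the exceptional seeds for $a$ are enumerable given $s,a$.

The algorithm $H$ is recursive. If $n$ is below a suitable constant, it prints $x$.
Otherwise it first tries to compute a string $u$ with
\begin{equation}\label{u}
|u|\ge k-3\sqrt n\quad\text{and}\quad\df(u|s)=O(\log n).
\end{equation}
If $k\le3\sqrt n$, the empty string will do. Otherwise run the algorithm of Lemma~\ref{main} for $\eps/4$,
and assume that it prints a correct $p$. Apply (F4) with $\kappa=\lceil\log^3n\rceil$, $t=2$ and a random seed to $x$.
As $C(x|s,p)\ge n^{1/4}$, with probability at least $1/2$ the output $z$ has $\df(z|s,p)\le2$.
Next apply (F4) to $p$, with $\kappa=k-\lceil2\sqrt n\rceil$ and with $t$ a large constant times $\log n$.
This needs a seed of length $O(\log^2n)$, and we take a prefix of $z$. The prefix has
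deficiency $O(\log n)$ given $s,p$, and $C(p|s)\ge k-\sqrt n-O(\log n)$.
So the prefix is not exceptional for $p$, and the output $u$ satisfies~\eqref{u}.

By~\eqref{u} we have $C(x|s,u)=k-|u|+O(\log n)\le4\sqrt n$. Let $x'=G(x,\lceil4\sqrt n\rceil,y)$ for a random
$y$ of length $\lceil c_0\log n\rceil$. Then $|x'|\le n^{2/3}$, and with probability at least $1/2$ we have
$C(x|s,u,x')=O(\log n)$. In this case $k'=C(x'|s,u)$ is within $O(\log n)$ of $k-|u|$.
Guess $k'$ at random from this range and print the concatenation of $u$ and $H(x',k')$.

Apply the induction hypothesis to $x'$ and the condition $(s,u)$. It bounds each of
$|v|-k$, $C(x|s,v)$ and the number of random bits by $O(\log n)+(2c/3)\log n$,
where the hidden constant does not depend on $c$. This is at most $c\log n$ for large $c$.
The probability of success is at least
$n^{-\eps/4}\cdot\Omega(1/\log n)\cdot n^{-2\eps/3}/c\ge n^{-\eps}/c$.
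\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Take $H$ and $c$ from Theorem~\ref{th3} for $\eps/2$, and let $s$ be empty.
Using $O(\log n)$ random bits, generate $\lceil n^\eps\rceil$ pairwise independent random tapes for $H$.
Compute $v=H(x,k)$ with each of them and for each $k\le n+O(1)$. By Chebyshev's inequality, with probability
$1-O(n^{-\eps/2})$ some $v$ has $|v|\le C(x)+O(\log n)$ and $C(x|v)\le c'\log n$, where $c'$ is a constant.

As in~\cite{bz}, we add a fingerprint. View strings of length $n$ as polynomials of degree less than $n$ over
$\F_{2^\ell}$, where $\ell=\lceil(c'+2)\log n\rceil+1$, and choose a random element $a$ of that field.
Consider the machine that on input $(n,a,x(a),v)$ enumerates the strings $x'$ of length $n$ with
$C(x'|v)\le c'\log n$ and prints the first one with $x'(a)=x(a)$. There are at most $2n^{c'}$ such strings $x'$.
So for a fixed good $v$ the machine prints $x$ with probability at least $1-1/n$.
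Its input can be encoded by $|v|+O(\log n)$ bits. The list consists of the translations of all these
inputs to $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th4}]
We start with a remark on (F3) with $h=2$. \emph{For a random variable $a$ with at most $2^m$ values in $\bo^N$
and an independent uniform seed $y$, some function recovers $a$ from $\Gamma(a,y)$ with error probability
at most $2Nm/q$.} To see this, order the values by decreasing probability and always return the first preimage.
By (F3) the bound holds for the uniform distribution on each initial segment, and
the distribution of $a$ is a mixture of these.

Let $\tau=\lceil\log^3n\rceil$, $b=\lceil n^\theta\rceil$ and $d=\lceil\log(n\sqrt b)\rceil$, where
$\theta>0$ is a small constant. By padding we may assume that $b$ divides $n$. We may also assume that $\#S=2^k$.
We will assign to every $x$ at most $O(n/b)\cdot2^d=O(n^2/\sqrt b)$ \emph{records}, each of length
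$k+O(\log^4n)$, so that the strings of any such $S$ have together at least $2^k\sqrt n$ different records.
This is enough. Pad the records to a common length, and let $\Phi_k(x)$ consist of the outputs of (F5) on all
records of $x$ and all seeds, truncated to the required length. There are only $2^{O((\log\log n)^3)}$ seeds,
so we can take $\sigma=\theta/3$.

Let $\Gamma_0$ be the map (F3) with $N=n+1$, $h=2$, $m=3\tau$ and $q=2^d$. Here and below, a prefix or suffix of
$x$ is encoded by $n+1$ bits. If $k<3\tau$, the strings $\Gamma_0(x,y)$ can serve as records.
Assume that $k\ge3\tau$.

\textbf{The records of $x$.} There is one record for each $y\in\bo^d$ and each decomposition $x=pwr$
in which $|p|$ is a multiple of $b$ and $|w|\in\{0,b\}$. The extractors below are those of (F4) with error $2^{-7}$.
\begin{itemize}
\item Apply the extractor for min-entropy $\tau$ to $r$ if $w$ is empty, and to $w$ otherwise.
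Its seed $y_1$ is a prefix of $y$. From the output take two disjoint parts $z$ and $z'$, of lengths
$O(\log^2n)$ and $O(\log n)$, to serve as the next two seeds.
\item Let $u=\Ext(p,z)$, using the extractor for min-entropy $k-2-|w|-3\tau$.
Let $\kappa=k-|u|$, so that $\kappa\le|w|+3\tau+O(1)$.
\item Let $u'=\Gamma(p,z')$, with $h=2$, $m=\kappa+7$ and $q$ the least power of two exceeding $200(n+1)m$.
\item If $w$ is empty, let $v=u'$. Otherwise let $v=H(u'w,k')$, where $H$ is given by Theorem~\ref{th3} for
$\eps=1/4$ and $k'$ is a random integer with $|k'-\kappa|\le2\tau$. The $O(\log b)$ random bits needed here
are the bits of $y$ that follow $y_1$. An output of $H$ that exceeds the length bound of Theorem~\ref{th3} is truncated.
\end{itemize}
The record is $(y,z,z',u,v,\Gamma_0(r,y))$. For small $\theta$ the string $y$ is long enough, since $|y_1|$ is
$\log n+O((\log\log n)^2)$ if $w$ is empty and $O(\log b)$ otherwise. The length of the record is as claimed.

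\textbf{The choice of a decomposition.} Call a string \emph{heavy} if its length is a multiple of $b$ and
it has at least $2^{3\tau}$ extensions in $S$. For $x\in S$ let $p_0$ be the longest heavy prefix of $x$ and
$w_0$ the next $b$ bits. If $p_0w_0$ has at least $2^\tau$ extensions in $S$, we say that $x$ has type~I, and
we let $p=p_0w_0$ and let $w$ be empty. Otherwise $x$ has type~II, and we let $p=p_0$ and $w=w_0$.

Discard the strings of type~II whose $p$ is shared by fewer than $2^{2\tau}$ strings of type~II.
There are at most $n2^{k-3\tau}$ heavy strings, so we discard at most half of $S$.
Let $S'$ be the larger of the two remaining types, so that $\#S'\ge2^{k-2}$.
Choose $x\in S'$ and $y$ uniformly and independently. Given $p,w$, the string $r$ has fewer than
$2^{3\tau}$ possible values. Hence $p$ has min-entropy at least $k-2-|w|-3\tau$. Given any value of $p$,
the string $r$ (for type~I) or $w$ (for type~II) has min-entropy at least $\tau$.
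Thus, up to statistical distance $0.01$, the triple $(y_1,z,z')$ is uniform and independent of $p$.
Consequently $(y_1,u)$ is $0.02$-close to uniform.

\textbf{Counting the records.} Suppose for a moment that $z,z'$ are uniform and independent of $p$.
The string $p$ has at most $2^k$ values. So for each $z$, at most a $0.01$ fraction of the strings $u$ come from
more than $2^{\kappa+7}$ values of $p$. Since the extractor is strong, such a $u$ occurs with probability at most
$0.02$. For all other pairs $z,u$, apply the initial remark to the conditional distribution of $p$.
Returning to the actual $z,z'$, we conclude that some fixed function recovers $p$ from $z,z',u,u'$ with
probability at least $0.96$. Call this event $E$. It depends only on $x$ and $y_1$.
By the same remark, another function recovers $r$ from $p,w,\Gamma_0(r,y)$ with error probability
$O(\tau/\sqrt b)$.

For type~I this shows that the record determines $(x,y)$ with probability at least $1/2$.
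So there are at least $2^{k+d-3}\ge2^k\sqrt n$ records.

For type~II let $Q=Q(y_1,u)$ be the set of strings $u'w$ that occur together with $y_1$, $u$ and the event
$E$. Given $y_1,u$, an element of $Q$ determines $w$, hence $z,z'$, and hence $p$. So it corresponds to fewer than
$2^\tau$ strings $x$. It follows that the event
``$E$ holds and $C(u'w|Q)<\kappa-2\tau$'' has probability at most $2^{|u|}2^{\kappa-2\tau}2^\tau/2^{k-2}=o(1)$.
On the other hand, for fixed $y_1$ the sizes of the sets $Q$ sum to at most $2^k$. As $(y_1,u)$ is close to uniform,
$\#Q\le2^{\kappa+7}$ with probability at least $0.97$. Thus, with probability at least $0.9$ over $x$ and $y_1$,
the event $E$ holds and $C(u'w|Q)$ is within $2\tau$ of $\kappa$.

Fix such $x,y_1$. We have $|u'w|=O(b\log n)$. With probability $\Omega(1/\tau)$ the number $k'$ equals $C(u'w|Q)$.
By Theorem~\ref{th3} with $s=Q$, the inequality
\begin{equation}\label{q}
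C(u'w|Q,v)\le2c\log b
\end{equation}
holds with probability at least $b^{-1/3}$ over the remaining bits of $y$. The error probability in recovering $r$ is much
smaller than $b^{-1/3}$. So for at least a $b^{-1/3}/2$ fraction of all pairs $(x,y)$ the event $E$ holds, \eqref{q} holds and $r$ is recovered.
A given record comes from at most $2b^{2c}$ such pairs. Indeed, it determines $y$, $Q$ and $v$, and
once $u'w$ is known it determines $p$, $w$ and $r$. So there are at least $2^{k+d-4}b^{-2c-1/3}$ records.
The constant $c$ does not depend on $\theta$, so for small $\theta$ this exceeds $2^k\sqrt n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
For each $j\ge0$ we define a bipartite graph whose left nodes are all strings of length at least $j$ and whose right
nodes are the strings of length $j$. Pad a left node $x$ by $10\dots0$ to length $2^i$, where $2^i$ is the least power of
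two greater than $|x|$, and let $k=j-\lfloor i/3\rfloor$. If $k<0$, or if $2^i$ is less than $8$ or too small for Theorem~\ref{th4},
join $x$ to all right nodes. Otherwise join it to the elements of $\Phi_k(x10\dots0)$.
In all cases the degree of $x$ is $O(n^{2-\sigma})$, as we may assume that $\sigma\le1$.

Any $6\cdot2^j$ left nodes have at least $2^{j-1}$ neighbors. Otherwise none of them is joined to all
right nodes, and for each $i$ fewer than $2^{j-\lfloor i/3\rfloor}$ of them have padded length $2^i$.
These bounds sum to $6\cdot2^j$, a contradiction. Now replace every right node by its 64 extensions of length $j+6$, and
call the resulting graph \emph{level $j$}. In it, any $6\cdot2^j$ left nodes have at least $32\cdot2^j$ neighbors.

Run all programs in parallel. When a program of length $j$ prints a string $x$ with $|x|\ge j$, send $x$ to
level~$j$. A level ignores strings it has seen before. It matches a new string to an unused neighbor if there is one.
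Otherwise it rejects the string and sends it to level $j-1$.

We claim that at any moment level $j$ has rejected fewer than $6\cdot2^j$ strings. Only finitely many levels have
been used by that moment, so we can argue by downward induction. Level $j$ has received fewer than
$2^j+6\cdot2^{j+1}=13\cdot2^j$ strings, so it has used fewer than $13\cdot2^j$ right nodes.
All neighbors of rejected strings are used, and the claim follows. Level 0 is a complete bipartite graph with 64 right
nodes and rejects nothing.

Let $V$ be the machine that maps each used right node to the string matched with it.
If $C(x)\le n$, then $x$ is matched at some level $j\le C(x)$. So one of its neighbors is a $V$-program for $x$ of
length at most $C(x)+6$. The list consists of the translations to $U$ of the neighbors of $x$ at levels $0,\dots,n$.
To cover the case $C(x)>n$, we add the translation of $x$ from the identity machine.
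The size of the list is $O(n^{3-\sigma})$.
\end{proof}

\end{document}
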